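\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\mvc}{\textsc{VC($w$)}\xspace}
\newcommand{\bvc}{\textsc{VC($b$)}\xspace}
\newcommand{\bmvc}{\textsc{VC($w,b$)}\xspace}
\newcommand{\mec}{\textsc{EC($w$)}\xspace}
\newcommand{\bmec}{\textsc{EC($w,b$)}\xspace}
\newcommand{\algo}[1]{Algorithm \textsc{#1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\title{Bounded Max-Colorings of Bipartite Graphs:\\ the Approximability Threshold is $7/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bounded max-vertex-coloring problem asks for a partition of a vertex weighted graph into independent sets of at most $b$ vertices. Each set costs the largest weight in it, and the total cost is to be minimized. For bipartite graphs, Bampis, Kononov, Lucarelli and Milis gave a $17/11$-approximation algorithm, against a lower bound of $4/3$.

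In this paper we close this gap. We present a $7/5$-approximation algorithm, and we prove that no smaller ratio can be achieved unless P=NP, even if all weights are $1$ or $2$. We also give a PTAS for the edge version of the problem on trees, for which the known ratio was $2$.
\end{abstract}

\section{Introduction}

An instance of the {\em bounded max-vertex-coloring} problem, \bmvc, consists of a graph, a positive integer weight for each vertex, and an integer $b \geq 1$. A solution is a proper vertex coloring in which no color is used more than $b$ times. The weight of a color is the largest weight among its vertices, and we look for a solution whose colors have minimum total weight. Coloring weighted edges instead of vertices gives the {\em bounded max-edge-coloring} problem, \bmec. As in \cite{BKLM}, we write \mvc and \mec for the problems without the bound $b$, and \bvc for the vertex problem with unit weights.

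\medskip
\noindent {\bf Motivation.} A color can be seen as a batch of compatible jobs, which lasts as long as its longest job and runs on a machine of capacity $b$. This model appears in batch scheduling \cite{Demange}, in the management of memory buffers \cite{PR} and, for edges, in the scheduling of optical switches \cite{KK}. On bipartite graphs the optimal ratio is known when only the weights, or only the bound $b$, are present. It is natural to ask whether the two together make the problem harder to approximate than either of them alone.

\medskip
\noindent {\bf Related Work.} Bodlaender and Jansen \cite{BJ} proved that it is NP-complete to decide whether three colors suffice for the \bvc problem on a bipartite graph. This excludes ratios below $4/3$, and the ratio $4/3$ is attained in \cite{BKLM}. For the \mvc problem on bipartite graphs the optimal ratio is $8/7$ \cite{Demange,deWerra,PR}.

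For the \bmvc problem, Bampis, Kononov, Lucarelli and Milis \cite{BKLM} obtained a ratio of $17/11$ on bipartite graphs, as well as a PTAS for trees and for bipartite graphs with fixed $b$. To our knowledge, neither the ratio $17/11$ nor the lower bound $4/3$ has been improved since.

The \mec problem is $2$-approximable on general graphs \cite{KK}. Lucarelli and Milis \cite{LM} gave a ratio of $1.74$ for bipartite graphs and a PTAS for trees. For the \bmec problem, the ratios in \cite{BKLM} are $3-2/\sqrt{2b}$ for general graphs, $\min\{e,3-2/\sqrt{b}\}$ for bipartite graphs, and $2$ for trees. The problem is also shown there to be NP-hard on trees.

Table \ref{table:results} places our results next to the earlier ones.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Problem & Graphs & Lower bound & Upper bound \\
\hline\hline
\bvc  & bipartite & $4/3$ \cite{BJ} & $4/3$ \cite{BKLM} \\
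\hline
\mvc  & bipartite & $8/7$ \cite{Demange,PR} & $8/7$ \cite{deWerra,PR} \\
\hline
\bmvc & bipartite & $\mathbf{7/5}$ (was $4/3$ \cite{BJ}) & $\mathbf{7/5}$ (was $17/11$ \cite{BKLM}) \\
\hline\hline
\bmec & trees & NP-hard \cite{BKLM} & {\bf PTAS} (was $2$ \cite{BKLM}) \\
\hline
\end{tabular}
\end{center}
\caption{Approximability results. The bounds in bold are proved in this paper.}
\label{table:results}
\end{table}

\noindent {\bf Our results and organization of the paper.}
Our main result is that the best polynomial time ratio for the \bmvc problem on bipartite graphs is exactly $7/5$, unless P=NP. In particular, the bound $4/3$ cannot be reached in the weighted case.

Section 2 lists the known results that we use and fixes the notation. In Section 3.1 we give the $7/5$-approximation algorithm. Like the algorithm of \cite{BKLM}, it colors the heaviest vertices separately and then treats the two sides of the graph independently. The gain comes from filling the first colors with lighter vertices, chosen by a minimum cut computation. In Sections 3.2 and 3.3 we prove that it is NP-hard to distinguish instances of optimal weight at most $5$ from instances of optimal weight at least $7$. In Section 4 we give the PTAS for the \bmec problem on trees. We do not improve the ratios for that problem on general or bipartite graphs.

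\section{Preliminaries and Notation}

A {\em hitting set} of a family of sets is a set that meets all of them. In the {\sc One-in-Three} problem we are given Boolean variables and triples of these variables, and we ask for an assignment that makes exactly one variable of each triple true. The next theorem collects the known results needed for our lower bound. Part (ii) is the gap form of the logarithmic hardness of set cover, with the roles of sets and elements exchanged.

\begin{theorem}\label{th:known}
\begin{itemize}
\item[]
\item[(i)] The {\sc One-in-Three} problem is NP-complete \emph{\cite{Schaefer}}.
\item[(ii)] There are a constant $c_0>0$ and a polynomial time reduction that maps a SAT formula of length $n_0$ to a nonempty family $\mathcal{S}$ of nonempty subsets of a set $\Omega$ and an integer $k$, $1 \leq k \leq |\Omega|$, as follows. If the formula is satisfiable, then $\mathcal{S}$ has a hitting set of size at most $k$. Otherwise, every hitting set has size at least $c_0 k \ln n_0$ \emph{\cite{DS,Moshkovitz}}.
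\item[(iii)] For every $q$ there is an explicit $8$-regular multigraph on $\mathbb{Z}_q^2$ whose nontrivial eigenvalues are at most $5\sqrt2 < 8 \cdot 0.89$ in absolute value \emph{\cite{GG}}. A random walk of $r$ steps in it, started at a uniformly random vertex, stays inside a given set of density $\beta$ with probability at most $(\beta+0.89)^r$ \emph{(see \cite{HLW} for both statements)}.
\item[(iv)] If a function $f:\{0,1\}^n \to \{0,1\}$ has degree $d$ as a real multilinear polynomial, then it depends on at most $d2^{d-1}$ coordinates \emph{\cite{NS}}.
\end{itemize}
\end{theorem}

\noindent {\bf Our notation.} We write $[n]=\{1,\dots,n\}$. Let $G=(U \cup V,E)$ be a vertex weighted bipartite graph with $n$ vertices and sides $U$ and $V$. We fix an ordering of all its vertices by non-increasing weight, and a {\em prefix} is an initial segment of this ordering. We also fix an optimal solution $C_1^*,\dots,C_{k^*}^*$, whose colors are numbered in the order of their first vertices. Their weights are $w_1^* \geq \dots \geq w_{k^*}^*$, with sum $OPT$, and we put $w_i^*=0$ for $i>k^*$.

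For $i<k^*$, let $P_i$ be the prefix that ends just before the first vertex of $C_{i+1}^*$. For $i \geq k^*$, let $P_i=U\cup V$. Then
\[
P_i \subseteq C_1^* \cup \dots \cup C_i^* \qquad\text{and}\qquad |P_i| \leq ib .
\]
For a solution $\C$, we denote by $W(\C)$ its weight and by $k_i(\C)$ the number of its colors that meet $P_i$.

\begin{proposition}\label{prop:levels}
Every solution $\C$ satisfies $W(\C) \leq OPT+\sum_{i \geq 1} (k_i(\C)-i)(w_i^*-w_{i+1}^*)$.
\end{proposition}
\begin{proof}
Let $d_i=w_i^*-w_{i+1}^*$ and $P_0=\emptyset$. A color whose first vertex is in $P_j \setminus P_{j-1}$ meets exactly the prefixes $P_i$ with $i \geq j$, and its weight is at most $w_j^*=\sum_{i \geq j} d_i$. Hence $W(\C) \leq \sum_i k_i(\C)\, d_i$, while $OPT=\sum_i i\, d_i$.
\end{proof}

\algo{Split} of \cite{BKLM} colors a vertex set $S$ by cutting each of $S \cap U$ and $S \cap V$, in the fixed ordering, into consecutive groups of $b$ vertices. The last group on each side may be smaller.

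\begin{proposition}\label{prop:split}
If a prefix $P$ contains at most $jb$ vertices of $S$, then at most $j+1$ colors of \textsc{Split}$(S)$ meet $P$. If these vertices all lie on one side, then at most $j$ colors meet $P$.
\end{proposition}
\begin{proof}
The number of these colors is $\lceil |P\cap S\cap U|/b \rceil+\lceil |P\cap S\cap V|/b \rceil$. It is less than $j+2$, and it is at most $j$ when one term is zero.
\end{proof}

\section{Bounded Max-Vertex-Coloring}

In this section we first present the $7/5$-approximation algorithm for bipartite graphs. Then we prepare three tools, and we combine them to obtain the matching lower bound.

\subsection{A $7/5$-approximation algorithm}

Assume for the moment that $P_1$, $P_2$ and $P_3$ are known. For a prefix $Q \supseteq P_2$, a {\em $Q$-pair} is a pair $(A,B)$ of disjoint independent sets such that $P_1 \subseteq A$ and $P_2 \subseteq A \cup B \subseteq Q$. No bound is imposed on the sizes of $A$ and $B$. For instance, $(C_1^* \cap Q, C_2^* \cap Q)$ is a $Q$-pair.

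\begin{proposition}\label{prop:pairs}
Each of the following can be found in polynomial time: a $Q$-pair maximizing $|A|$, a $Q$-pair maximizing $|A|+|B|$, and a $P_2$-pair with $|A|,|B| \leq b$.
\end{proposition}
\begin{proof}
Take two copies of $G[Q]$ and join the two copies of each vertex. The resulting graph is bipartite, and its independent sets correspond to the pairs $(A,B)$ of disjoint independent subsets of $Q$. Delete the second copy of $P_1$. Give weight $1$ to the vertices of the first copy, and weight $0$ or $1$, according to the objective, to those of the second. Finally, add $n+1$ to the weight of every copy of a vertex of $P_2$. Since a $Q$-pair exists, a maximum weight independent set covers $P_2$ and is an optimal $Q$-pair. It is found by a minimum cut computation.

For the last pair, each component of $G[P_2]$ can be divided between $A$ and $B$ in at most two ways. Dynamic programming over the components finds all attainable values of $|A|$.
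\end{proof}

We use two algorithms besides \textsc{Split}. The first one spends only one color on $P_1$. Empty colors are always discarded.

\medskip
\noindent \algo{One}$(P_1,P_2,P_3)$ \texttt{
\\1. Find a $P_3$-pair $(A,B)$ maximizing $|A|$;
\\2. Let $A'$ consist of the first $\min\{b,|A|\}$ vertices of $A$;
\\3. If $|P_2 \setminus A'| \leq b$ then let $B'=\emptyset$;
\\4. Else let $B'$ be a set of $b$ vertices of $P_2 \setminus A'$ that contains
\\$~~~~~$ all vertices on the smaller side of $P_2 \setminus A'$;
\\5. Return $A'$, $B'$ and the colors of \textsc{Split} on the other vertices;
}

\begin{lemma}\label{lem:one}
\algo{One} returns a solution of weight at most $OPT+w_2^*+w_4^*$.
\end{lemma}
\begin{proof}
We show that the output is a solution with $k_1=1$, $k_2 \leq 3$, $k_3 \leq 4$ and $k_i \leq i+2$ for $i \geq 4$. Proposition \ref{prop:levels} then bounds its weight by $OPT+(w_2^*-w_4^*)+2w_4^*$.

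Since $P_1$ is a prefix of at most $b$ vertices, $P_1 \subseteq A'$ and $k_1=1$. Moreover, $|A| \geq |C_1^* \cap P_3| \geq |P_3|-2b$ and $b \geq |P_3|-2b$. Hence $|P_3 \setminus A'| \leq 2b$.

Assume, first, that $|P_2 \setminus A'| \leq b$. Proposition \ref{prop:split} gives $k_2 \leq 1+2$, $k_3 \leq 1+3$ and $k_i \leq 1+(i+1)$ for all $i$.

Assume, next, that $|P_2 \setminus A'|>b$. As $|P_2| \leq 2b$, we have $|A' \cap P_2|<b$, and so $A'$ contains all of $A \cap P_2$. Thus $P_2 \setminus A'$ is a subset of $B$, and it is independent. Its smaller side has at most $b$ vertices, so $B'$ exists and is a valid color. The at most $b$ remaining vertices of $P_2$ lie on one side, which gives $k_2 \leq 2+1$. At most $2b-b$ vertices of $P_3$ remain, which gives $k_3 \leq 2+2$. For $i \geq 4$, at most $(i-1)b$ vertices of $P_i$ remain, and $k_i \leq 2+i$.
\end{proof}

The second algorithm also spends only two colors on $P_2$.

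\medskip
\noindent \algo{Two}$(P_1,P_2)$ \texttt{
\\1. If $|P_2| \geq b$ then find a $P_2$-pair $(A,B)$ with $|A|,|B| \leq b$;
\\2. Else
\\3. $~$ Let $Q \supseteq P_2$ be the shortest prefix having a $Q$-pair with
\\$~~~~~$ at least $b$ vertices, or $Q=U \cup V$ if there is no such prefix;
\\4. $~$ Find a $Q$-pair $(A,B)$ maximizing $|A|+|B|$;
\\5. $~$ Delete from $A$ and $B$ all but the first $b$ vertices of $A \cup B$;
\\6. Return $A$, $B$ and the colors of \textsc{Split} on the other vertices;
}

\begin{lemma}\label{lem:two}
\algo{Two} returns a solution of weight at most $OPT+2w_3^*$.
\end{lemma}
\begin{proof}
Line 5 deletes no vertex of $P_2$. So the output is a solution with $k_1=1$ and $k_2 \leq 2$. Let $i \geq 3$. We claim that at most $(i-1)b$ vertices of $P_i$ lie outside $A \cup B$. This is clear if $|P_2| \geq b$ or $|P_i| \leq (i-1)b$. Otherwise, the $P_i$-pair $(C_1^* \cap P_i,C_2^* \cap P_i)$ has at least $|P_i|-(i-2)b>b$ vertices. Then $Q \subseteq P_i$, and $A \cup B$ consists of $b$ vertices of $P_i$, which proves the claim. By Proposition \ref{prop:split}, $k_i \leq 2+i$, and Proposition \ref{prop:levels} gives the bound.
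\end{proof}

\begin{theorem}\label{th:alg}
There is a polynomial time algorithm for the \bmvc problem on bipartite graphs that returns a solution of weight
\[
W \leq OPT+\tfrac25\,(w_1^*+w_2^*+w_3^*+w_4^*) \leq \tfrac75\, OPT .
\]
\end{theorem}
\begin{proof}
Run \textsc{Split} on the whole graph. Run also \textsc{One} and \textsc{Two} for each of the $O(n^3)$ choices of three nested prefixes, discarding the runs that fail to produce a solution. Return the best solution found. By Propositions \ref{prop:levels} and \ref{prop:split}, \textsc{Split} gives $W \leq OPT+w_1^*$, as already shown in \cite{BKLM}. For the correct choice of prefixes, Lemmas \ref{lem:one} and \ref{lem:two} give $W \leq OPT+w_2^*+w_4^*$ and $W \leq OPT+2w_3^*$. Multiply these three inequalities by $\frac25$, $\frac25$ and $\frac15$, and add them.
\end{proof}

\subsection{Three tools for the lower bound}

If an optimal solution has three colors, of weights $2,2,1$, then all three inequalities above read $W \leq 7$. We shall show that a better solution is hard to find in this case. Our instances contain a set $X$ of vertices of weight $1$ that is too large for one color. A solution of weight at most $6$ must either move the excess of $X$ into the colors of weight $2$, or spread $X$ over two colors of weight $1$. The first tool limits the former possibility, and the other two limit the latter.

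From now on, $\I$ is an instance of {\sc One-in-Three}. We begin by encoding $\I$ in a quadratic form with positive coefficients, in the spirit of Motzkin and Straus \cite{MS}.

\begin{lemma}\label{lem:form}
From $\I$ one can compute in polynomial time positive integers $N$, $\mu$ and $m_{aa'}$ $(a,a' \in [N])$, all polynomially bounded in the size of $\I$, such that $m=\sum_{a,a'} m_{aa'} \geq 2\mu+1$ and the form $F(c)=\sum_{a,a'} m_{aa'}c_ac_{a'}$ has the following properties.
\begin{itemize}
\item[(i)] If $\I$ is a yes-instance, then $F(c)=\mu$ for some $c \in \{\frac13,1\}^N$ with $\sum_a c_a=\frac23 N$.
\item[(ii)] If $\I$ is a no-instance, then $F(c) \leq \mu-1$ for all $c \in [0,1]^N$ with $\sum_a c_a \leq \frac23 N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\I$ have $n$ variables. We use $N=2n$ coordinates, two coordinates $v$ and $\bar v$ for each variable $v$. For $c \in [0,1]^N$, put $y_a=\frac32(1-c_a) \geq 0$ and
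\[
\Pi(c)=\sum_v \bigl((y_v+y_{\bar v}-1)^2+y_vy_{\bar v}\bigr)+\sum_{\text{triples } \{u,v,v'\}} (y_u+y_v+y_{v'}-1)^2 .
\]
A solution of $\I$ gives a $0/1$ vector $y$ with $\Pi=0$. The corresponding $c$ is in $\{\frac13,1\}^N$ and has sum $\frac23N$.

Conversely, suppose that $\Pi(c)<1/49$. All terms are nonnegative, so $|y_v+y_{\bar v}-1|<1/7$ and $\min\{y_v,y_{\bar v}\}<1/7$ for every $v$. Thus $y_v$ is within $2/7$ of $0$ or of $1$. After rounding, the sum over each triple is an integer that differs from $1$ by less than $1/7+6/7$. Hence $\I$ is a yes-instance.

Let $\sigma=\sum_a c_a$. On the hyperplane $\sigma=\frac23N$ we have $8n=6\sigma$ and $8ny_a=9\sigma-12nc_a$. After these substitutions, $64n^2\Pi$ agrees on the hyperplane with a quadratic form $\sum_{a,a'} Q_{aa'}c_ac_{a'}$ whose coefficients are polynomially bounded integers. Let $M=18(1+\max|Q_{aa'}|)$, and define
\[
m_{aa'}=M-Q_{aa'}, \qquad \mu=\tfrac49MN^2 .
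\]
These are positive integers, and $m \geq \frac{17}{18}MN^2>2\mu$. On the hyperplane, $F(c)=\mu-64n^2\Pi(c)$. This proves (i). It also proves (ii), because $64n^2/49>1$ and $F$ is increasing in every coordinate.
\end{proof}

The second tool is a gap version of a labeled cut problem (cf.\ \cite{ZCTZ}). Let $\Gamma$ be a multigraph with two terminals $s$ and $t$; we call its vertices {\em nodes}. A {\em cut} assigns $0$ or $1$ to each node, with $1$ at $s$ and $0$ at $t$. An edge is {\em cut} if its ends receive different values. The gap is amplified by the standard combination of pairwise independence and expander walks \cite{Goldreich}. Dispersers were used for a similar purpose by Umans \cite{Umans}.

\begin{lemma}\label{lem:network}
Given $\I$ and an integer $D \geq 2$, one can compute, in time polynomial in $D$ and the size of $\I$, a multigraph $\Gamma$ with terminals $s,t$, a symmetric \emph{conflict} relation on its edges, a positive integer $R$ divisible by $3$, and a set $Z_e \subseteq [R]$ for every edge $e$, with the following properties.
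\begin{itemize}
\item[(i)] If $\I$ is a yes-instance, then there are a cut and a set $Z \subseteq [R]$ of size $R/3$ such that no two cut edges conflict and $Z_e \subseteq Z$ for every cut edge $e$.
\item[(ii)] If $\I$ is a no-instance, then every cut has five pairwise conflicting cut edges. Moreover, for all but at most $2R^2/D$ pairs $(\rho,\rho') \in [R]^2$, it has a cut edge $e$ with $\rho,\rho' \in Z_e$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r=\lceil 10\ln D \rceil$ and $L=303(r+1)$. Express $\I$ as a SAT formula and pad it to length at least $\exp(L/c_0)$, which is polynomial in $D$. By Theorem \ref{th:known}(ii) we obtain $\Omega$, $\mathcal{S}$ and $k$. For a yes-instance there is a hitting set of size at most $k$, and for a no-instance all hitting sets have size at least $Lk$.

\medskip
\noindent {\em Test sets.} Choose a prime $q$ between $\max\{|\Omega|,Lk\}$ and twice this number, and regard $\Omega$ as a subset of $\mathbb{Z}_q$. Let $\ell=\lceil 100q/(Lk) \rceil$, so that $\ell \leq q$ and $\ell \leq 101q/(Lk)$. With $(\gamma,\delta) \in \mathbb{Z}_q^2$ associate the $\ell$ points $\gamma+i\delta$, $0 \leq i<\ell$. For a uniformly random $(\gamma,\delta)$, these points are uniform and pairwise independent.

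List three times each walk of $r$ steps in the graph of Theorem \ref{th:known}(iii). The list has length $R=3q^28^r$, which is polynomial. For $\rho \in [R]$, let $T_\rho$ be the set of all points associated with the $r+1$ vertices of the $\rho$-th walk. For every $H \subseteq \Omega$ we have:
\begin{itemize}
\item[(a)] if $|H| \leq k$, then at most $R/3$ of the sets $T_\rho$ meet $H$;
\item[(b)] if $|H| \geq Lk$, then at most $R/D$ of the sets $T_\rho$ miss $H$.
\end{itemize}
Indeed, each vertex of a random walk is uniform, so the fraction in (a) is at most $(r+1)\ell k/q \leq 1/3$. In (b), the number of points of a random $(\gamma,\delta)$ that fall in $H$ has mean at least $100$ and variance at most its mean. By Chebyshev's inequality it is zero with probability at most $0.01$. Hence the fraction in (b) is at most $0.9^r \leq 1/D$.

\medskip
\noindent {\em The multigraph.} Let $\Gamma_1$ consist of internally disjoint paths from $s$ to $t$, one for each $S \in \mathcal{S}$. The path of $S$ has one edge labeled $(j,\omega)$ for every $j \in [k]$ and $\omega \in S$. To obtain $\Gamma$, replace each edge of $\Gamma_1$ by a copy of $\Gamma_1$, whose terminals are the ends of that edge. An edge labeled $(j',\omega')$ in the copy that replaces an edge labeled $(j,\omega)$ receives the label $(j,\omega,j',\omega')$. For such an edge $e$, let
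\[
Z_e=\{\rho : T_\rho \cap \{\omega,\omega'\} \neq \emptyset\}.
\]
Two edges conflict if their labels have the same $j$ and different $\omega$.

\medskip
\noindent {\em Proof of (i).} Let $H=\{\omega_1,\dots,\omega_k\}$ be a hitting set, with repetitions allowed. The edges labeled $(j,\omega_j)$, $j \in [k]$, separate $s$ from $t$ in $\Gamma_1$. Therefore the edges labeled $(j,\omega_j,j',\omega_{j'})$, $j,j' \in [k]$, separate $s$ from $t$ in $\Gamma$. Assign $1$ to exactly the nodes that can be reached from $s$ without these edges. Only these edges can be cut, and no two of them conflict. By (a), we can choose a set $Z$ of size $R/3$ that contains every $\rho$ with $T_\rho \cap H \neq \emptyset$.

\medskip
\noindent {\em Proof of (ii).} A cut of $\Gamma$ restricts to a cut of $\Gamma_1$, which cuts an edge on each of the paths. So the elements $\omega$ on the cut edges of $\Gamma_1$ form a hitting set $H$. If $e$ is a cut edge of $\Gamma_1$, then the terminals of its copy have different values. So the elements $\omega'$ on the cut edges of this copy form a hitting set $H_e$. All these sets have size at least $Lk$.

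As $|H|>4k$, some $j$ appears with five different elements $\omega$ on cut edges of $\Gamma_1$. One cut edge from each of the five corresponding copies gives the five conflicting edges. Finally, by (b), all but $R/D$ of the sets $T_\rho$ contain the element of some cut edge $e$ of $\Gamma_1$. For such a $\rho$ and $e$, all but $R/D$ of the sets $T_{\rho'}$ meet $H_e$, and then a cut edge $e'$ in the copy of $e$ has $\rho,\rho' \in Z_{e'}$.
\end{proof}

The third tool is a gadget modeled on the long code \cite{BGS}. Let $\A$ be a finite set of coordinates. A {\em pattern} is a vector $z \in \{0,1,*\}^{\A}$. Its {\em free set} is the set of coordinates equal to $*$, and we identify $z$ with the subcube of $\{0,1\}^{\A}$ obtained by filling in these coordinates. A pattern with empty free set is a {\em point}.

The bipartite graph $G_{\A}$ has two vertices $u_z$ and $v_z$ for every pattern $z$. We join $u_z$ to $v_{z'}$ if the subcubes $z$ and $z'$ have exactly one common point. Equivalently, in each coordinate either exactly one of $z,z'$ is $*$, or both have the same digit. Given $f:\{0,1\}^{\A} \to \{0,1\}$, a pattern is {\em active} if $f$ is not constant on it. Let $G_f$ be the subgraph of $G_{\A}$ induced by the vertices of the active patterns.

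\begin{lemma}\label{lem:cube}
If $f$ depends on at least five coordinates, then $G_f$ has a connected component $\mathcal{K}$ with the following property. Whenever $f$ depends on a coordinate in a set $Y \subseteq \A$ and on a coordinate outside $Y$, there is a pattern $z$ with free set $Y$ such that $u_z \in \mathcal{K}$.
\end{lemma}
\begin{proof}
Write $f$ as a real multilinear polynomial, and let $\Lambda$ be the set of coordinates on which it depends. Call two coordinates {\em linked} if some monomial of $f$ contains both. The graph of links on $\Lambda$ is connected. Otherwise $f$ would be the sum of two nonconstant functions of disjoint sets of coordinates, and would take at least three values. This graph also contains a triangle, since $f$ has degree at least $3$ by Theorem \ref{th:known}(iv).

An {\em $i$-line} is a pattern with free set $\{i\}$. If $i$ and $j$ are linked, then the other coordinates can be fixed so that the product of coordinates $i$ and $j$ has a nonzero coefficient. The resulting square contains an active $i$-line and an active $j$-line, and these two lines have exactly one common point.

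Let $i \in \Lambda$. Since $f$ depends on some other coordinate, one of the two patterns with free set $\A \setminus \{i\}$ is active. It meets every $i$-line in exactly one point. Hence the vertices $u_z$ of all active $i$-lines $z$ lie in one component $\mathcal{U}_i$ of $G_f$, and their vertices $v_z$ lie in one component $\mathcal{V}_i$. By the previous paragraph, $\mathcal{U}_i=\mathcal{V}_j$ and $\mathcal{V}_i=\mathcal{U}_j$ whenever $i$ and $j$ are linked. The graph of links is connected and has an odd cycle, so all these components are one and the same component $\mathcal{K}$.

Now let $Y$ be as in the statement. By connectivity, some $i \in Y$ is linked to some $j \notin Y$. Take a common point of an active $i$-line and an active $j$-line, and let $z$ be the pattern through this point with free set $Y$. It contains the $i$-line, so it is active. It meets the $j$-line in exactly one point, so $u_z \in \mathcal{V}_j=\mathcal{K}$.
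\end{proof}

\subsection{A matching lower bound}

\begin{theorem}\label{th:hard}
For the \bmvc problem on bipartite graphs with weights in $\{1,2\}$, it is NP-hard to distinguish between $OPT \leq 5$ and $OPT \geq 7$. Hence, unless P=NP, no polynomial time algorithm has an approximation ratio smaller than $7/5$.
\end{theorem}
\begin{proof}
We reduce from {\sc One-in-Three}. Apply Lemma \ref{lem:form} to the instance $\I$, and then apply Lemma \ref{lem:network} with $D=4m$. We introduce a Boolean {\em variable} for each node of $\Gamma$, and one for each pair $(a,\rho) \in [N] \times [R]$. The variables of the second kind are called {\em switches}. Consider the following constraints.
\begin{itemize}
\item[(C1)] $s=1$ and $t=0$.
\item[(C2)] For every two conflicting edges of $\Gamma$: they are not both cut.
\item[(C3)] For every edge $e$, $\rho \in Z_e$ and $a \in [N]$: if $e$ is cut, then the switch $(a,\rho)$ is $1$.
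\end{itemize}
A {\em window} is a set $I$ of at most $20$ variables that contains $s$ and $t$. Let $\A_I$ be the set of assignments $\alpha:I \to \{0,1\}$ that satisfy every constraint whose variables all lie in $I$. For $p \in I$, let $z^p$ be the point of $\{0,1\}^{\A_I}$ whose coordinate $\alpha$ equals $\alpha(p)$.

\medskip
\noindent {\em The graph.} We call a vertex {\em heavy} if its weight is $2$ and {\em light} if its weight is $1$. The graph $G=(U \cup V,E)$ has four parts.
\begin{enumerate}
\item For every window $I$ there is a copy of $G_{\A_I}$, the {\em gadget} of $I$, with the vertices $u_z$ in $U$ and the vertices $v_z$ in $V$. These vertices are heavy if $z$ is a point, and light otherwise.
\item For every variable $p$ there is a {\em block} $B_p \subseteq U$ of heavy vertices. For every window $I$ containing $p$, all of $B_p$ is joined to the vertex $v_{z^p}$ in the gadget of $I$. The blocks of the nodes other than $s$ and $t$ have one vertex each.
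\item A light vertex $x_0 \in V$ is joined to all vertices of all blocks.
\item A set $X \subseteq V$ contains $Km_{aa'}$ light vertices for every ordered pair of switches $(a,\rho),(a',\rho')$, possibly equal. Such a vertex $x$ has {\em type} $(\rho,\rho')$. It is joined to all of $B_s$ and of the blocks of its two switches. For every window $I$ containing both switches, let
\[
Y_x=\{\alpha \in \A_I : \alpha \text{ sets both switches of } x \text{ to } 1\}.
\]
In the gadget of $I$, join $x$ to every $u_z$ such that $z$ has free set $Y_x$.
\end{enumerate}
It remains to fix the sizes. Call {\em small} the vertices of the gadgets, the vertex $x_0$, and the vertices in the blocks of the nodes other than $s,t$. Let $g$ be their number, and put
\[
J=\tfrac23NR, \qquad K=2N(g+1), \qquad b=KR^2(m-\mu)+g .
\]
The block of each switch has $g+1$ vertices, and
\[
|B_s|=b-g-J(g+1), \qquad |B_t|=(J+1)(g+1).
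\]
Note that $|B_s|>0$, $|B_s|+|B_t|=b+1$ and $|X|=KR^2m$, with $Km$ vertices of each type. There are polynomially many windows and each gadget has bounded size, so the construction takes polynomial time.

For a vertex of color $1$ or $2$ we define its {\em value}. The value is $1$ for vertices of $U$ with color $1$ and for vertices of $V$ with color $2$, and it is $0$ otherwise. An edge with both ends in colors $1,2$ is properly colored if and only if its ends have the same value.

\medskip
\noindent {\em Yes-instances.} Take $c$ from Lemma \ref{lem:form}(i), and take the cut and the set $Z$ from Lemma \ref{lem:network}(i). Let $h$ be the assignment that agrees with the cut on the nodes and sets the switch $(a,\rho)$ to $1$ exactly when $c_a=1$ or $\rho \in Z$. It satisfies (C1)--(C3). For each $a$ it sets $c_aR$ switches to $1$, so $J$ switches are $1$ in total. We color $G$ as follows.
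\begin{itemize}
\item The block $B_p$ receives value $h(p)$, and $x_0$ receives color $3$.
\item In the gadget of $I$, let $\alpha \in \A_I$ be the restriction of $h$ to $I$. The vertices $u_z$ and $v_z$ receive color $3$ if $z(\alpha)=*$, and value $z(\alpha)$ otherwise.
\item A vertex of $X$ receives color $2$ if both its switches are $1$, and color $3$ otherwise.
\end{itemize}
The edges of the gadgets are properly colored, by the definition of $G_{\A_I}$. So are the edges between $B_p$ and $v_{z^p}$, whose ends have value $h(p)$, and the edges at $x_0$. Let $x \in X$. If $x$ has color $2$, then its three blocks have color $1$ and its neighbors in the gadgets have color $3$. If $x$ has color $3$, then all its neighbors have color $1$ or $2$. Thus the coloring is proper.

Exactly $KR^2F(c)=KR^2\mu$ vertices of $X$ have color $2$. Each color contains at most $g$ small vertices. Hence color $1$ has at most $|B_s|+J(g+1)+g=b$ vertices, and color $3$ has at most $KR^2(m-\mu)+g=b$ vertices. Color $2$ has at most
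\[
|B_t|+(NR-J)(g+1)+KR^2\mu+g=(NR+1)(g+1)+KR^2\mu+g \leq KR^2(\mu+1)+g
\]
vertices, which is at most $b$ since $m \geq 2\mu+1$. Color $3$ has no heavy vertex, so $OPT \leq 2+2+1=5$.

\medskip
\noindent {\em No-instances.} Suppose that there is a solution of weight at most $6$. Its weight is the number of colors plus the number of colors containing a heavy vertex, and the latter number is at least $2$. So either it has at most three colors, or it has four colors of which only two contain heavy vertices. In both cases we use the following claim, where a switch is {\em on} if its whole block has color $1$.

\medskip
\noindent {\em Claim.} If all of $B_s$ has color $1$, then at most $KR^2(\mu-1)$ vertices of $X$ have both switches on.

\medskip
\noindent Indeed, color $1$ has room for only $g+J(g+1)$ further vertices, so at most $J$ switches are on. Let $c_aR$ be the number of $\rho$ for which $(a,\rho)$ is on. Then $\sum_a c_a \leq \frac23N$, and the number of vertices in question is $KR^2F(c)$. The claim follows from Lemma \ref{lem:form}(ii).

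\medskip
Assume, first, that there are at most three colors, and let $x_0$ have color $3$. Then all blocks are colored with $1$ and $2$. Since $|X|>b$, some vertex of $X$ has one of these colors, say $2$. All of $B_s$ then has color $1$. Therefore every vertex of $X$ outside color $3$ has color $2$ and has both switches on. By the claim, color $3$ contains at least $KR^2(m-\mu+1)>b$ vertices, a contradiction.

\medskip
Assume, next, that there are four colors and that all heavy vertices have color $1$ or $2$. Every block $B_p$ is joined to a heavy vertex, so all its vertices have the same value $h(p)$. As $|B_s|+|B_t|>b$, we have $h(s) \neq h(t)$. After exchanging colors $1$ and $2$ if necessary, $h(s)=1$. Thus $h$ defines a cut of $\Gamma$, and a switch $p$ is on exactly when $h(p)=1$.

Call a type $(\rho,\rho')$ {\em good} if some cut edge $e$ has $\rho,\rho' \in Z_e$. Let $X'$ be the set of vertices of $X$ that have a good type and a switch that is not on. By the claim and Lemma \ref{lem:network}(ii),
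\[
|X'| \geq KR^2m-KR^2(\mu-1)-\frac{2R^2}{4m}\,Km=KR^2(m-\mu)+\frac{KR^2}{2}>b .
\]
Every vertex of $X'$ is joined to $B_s$, of color $1$, and to a block of color $2$. So it has color $3$ or $4$. We show that any two vertices $x,x' \in X'$ have the same color, which contradicts $|X'|>b$.

Choose five pairwise conflicting cut edges by Lemma \ref{lem:network}(ii). Choose also cut edges $e_x$ and $e_{x'}$ showing that the types of $x$ and $x'$ are good. Let $I$ consist of $s$, $t$, the ends of these seven edges, and the switches of $x$ and $x'$. Then $|I| \leq 2+14+4$, so $I$ is a window.

In the gadget of $I$, the vertices $u_z$ and $v_z$ of a point $z$ are heavy and adjacent. Let $f(z)$ be their common value. This defines $f:\{0,1\}^{\A_I} \to \{0,1\}$, and $f(z^p)=h(p)$ for all $p \in I$. Passing from $z^p$ to $z^{p'}$ one coordinate at a time, we see that
\begin{equation}\label{eq:dep}
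\text{if } h(p) \neq h(p'), \text{ then } f \text{ depends on a coordinate } \alpha \in \A_I \text{ with } \alpha(p) \neq \alpha(p').
\end{equation}
We apply (\ref{eq:dep}) in three ways.
\begin{itemize}
\item The ends of the five conflicting edges give five coordinates on which $f$ depends. They are distinct, since by (C2) no $\alpha \in \A_I$ cuts two of these edges.
\item The ends of $e_x$ give a coordinate on which $f$ depends and which, by (C3), is in $Y_x$.
\item The variable $s$ and a switch of $x$ that is not on give a coordinate on which $f$ depends. By (C1) it sets this switch to $0$, so it is not in $Y_x$.
\end{itemize}
The last two statements hold also for $x'$. By Lemma \ref{lem:cube}, both $x$ and $x'$ have a neighbor in the component $\mathcal{K}$ of $G_f$.

A vertex of an active pattern is adjacent to the vertices on the opposite side of all points of that pattern. Hence it has neighbors of both colors $1$ and $2$, and its color is $3$ or $4$. So $x$ and $x'$ are joined by a path whose colors alternate between $3$ and $4$. Both lie in $V$, so the path has even length and they have the same color. This contradiction shows that $OPT \geq 7$.
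\end{proof}

Theorems \ref{th:alg} and \ref{th:hard} together give our main result.

\begin{theorem}
Unless P=NP, the \bmvc problem on bipartite graphs has a polynomial time approximation algorithm of ratio $\theta$ if and only if $\theta \geq 7/5$.
\end{theorem}

\section{Bounded Max-Edge-Coloring}

In this section we give a PTAS for the \bmec problem on trees. We follow the plan used for max-coloring trees in \cite{PR,BKLM,LM}: the heaviest items are colored optimally with a constant number of colors, and the others are colored approximately. For the second step we need an algorithm whose error is small when no single edge is too heavy. Here $w_1^* \geq w_2^* \geq \dots$ are the weights of the colors in an optimal edge coloring, followed by zeros.

\begin{lemma}\label{lem:forest}
For every fixed $\epsilon \in (0,1]$, a solution to the \bmec problem on a forest of weight at most $(1+\epsilon)OPT+4w_1^*/\epsilon$ can be found in polynomial time.
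\end{lemma}
\begin{proof}
The largest edge weight is $w_1^*$. Let $\lambda_j=w_1^*(1+\epsilon)^{-j}$, for the polynomially many $j \geq 0$ with $\lambda_j \geq 1$. Consider the linear program with nonnegative variables $y_j$ and $x_{ej}$, the latter only for $\lambda_j \geq w(e)$, that minimizes $\sum_j \lambda_jy_j$ subject to
\[
\sum_j x_{ej}=1 \ \ \forall e, \qquad \sum_{e \ni v} x_{ej} \leq y_j \ \ \forall v,j, \qquad \sum_e x_{ej} \leq by_j \ \ \forall j .
\]
Rounding the weight of each optimal color up to the nearest $\lambda_j$ shows that its value is at most $(1+\epsilon)OPT$. Solve the program and put $n_j=\lceil y_j \rceil$.

Root each tree. Build a flow network in which every edge $e$ supplies one unit and can send it to the node $(v,j)$ whenever $v$ is the upper end of $e$ and $\lambda_j \geq w(e)$. The node $(v,j)$ has an arc of capacity $n_j$ to a node $j$, which has an arc of capacity $bn_j$ to the sink. The values $x_{ej}$ route all the supply, so an integral flow does the same. It partitions the edges into sets $E_j$, where $E_j$ has at most $bn_j$ edges, all of weight at most $\lambda_j$. Every vertex has at most $n_j$ edges of $E_j$ to its children, so $E_j$ has maximum degree at most $n_j+1$.

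Being a forest, $E_j$ can be properly colored with $n_j+1$ colors. If the sizes of two colors differ by at least two, their union has a path component with more edges of the larger color, and we exchange the two colors on it. Each exchange decreases the sum of the squared sizes. When no exchange is possible, every color has at most $b$ edges. The total weight is at most $\sum_j \lambda_j(y_j+2) \leq (1+\epsilon)OPT+2w_1^*(1+\epsilon)/\epsilon$.
\end{proof}

\begin{theorem}
There is a PTAS for the \bmec problem on trees.
\end{theorem}
\begin{proof}
Fix $\epsilon \in (0,1]$. Let $p_0=\lceil 1/\epsilon \rceil$, and let $p$ be a constant such that $\sum_{i=p_0}^p 1/i \geq 1/\epsilon$. For every threshold $\tau$ that is zero or an edge weight, we color the edges heavier than $\tau$ optimally with at most $p$ colors, if this is possible. The other edges are given new colors by Lemma \ref{lem:forest}. We return the best solution found.

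The first step is polynomial, as in \cite[Proposition 1]{BKLM}. We try all choices for the weights of the $p$ colors. For each choice we use dynamic programming over the forest, recording for each subtree the color of its top edge and the number of edges of each color.

Some $i$, $p_0 \leq i \leq p$, satisfies $iw_i^* \leq \epsilon\, OPT$, since otherwise $\sum_{i=p_0}^p w_i^*>OPT$. In particular, $w_i^* \leq \epsilon^2\, OPT$. Consider $\tau=w_i^*$. The edges heavier than $\tau$ lie in the first $i-1$ optimal colors, so they cost at most $\sum_{j<i}w_j^*$. The other edges have a solution of weight at most $(i-1)w_i^*+\sum_{j \geq i}w_j^*$. By Lemma \ref{lem:forest}, the total weight is at most
\[
(1+\epsilon)(OPT+iw_i^*)+4w_i^*/\epsilon \leq \bigl((1+\epsilon)^2+4\epsilon\bigr)OPT \leq (1+7\epsilon)\,OPT .
\]
\end{proof}

\end{document}
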